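# Co-operads with multiplication and their Hopf algebras: rigidity, antipodes & envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gálvez-Carrillo, Kaufmann and Tonks attach a bi-algebra to every co-operad with multiplication. They show that, given a co-unit, it is a deformation of a quotient of a free construction, and that a connectedness condition yields a Hopf quotient. We prove that with a bi-algebra co-unit both the deformation and the quotient are trivial, so that the free construction is an equivalence of categories. With no co-unit assumption, every universal co-unital quotient is still a free construction. We then show that connectedness is necessary as well as sufficient for the antipode. Finally, all these co-unital bi-algebras, connected or not, embed into Hopf algebras, which we compute. The results hold over any commutative ring and allow nullary operations. We also give symmetric versions.

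## Introduction

The co-products of Goncharov, of Baues and of Connes and Kreimer all come from decomposing the operations of an operad. Gálvez-Carrillo, Kaufmann and Tonks [GKT] explain this through the notion of a co-operad with multiplication. The basic example is the tensor algebra $V^{nc}$ on a co-operad $V$, called the free construction. Their general theorem has three parts.

1. A co-operad with multiplication defines a bi-algebra $B$.
2. If $B$ has a left co-unit, it is a deformation of an associated graded $Gr$, and $Gr$ is a quotient of $(Gr^1)^{nc}$.
3. If $B$ has a bi-algebra co-unit and its unary part is connected, then a natural quotient $\mathcal H$ of $B$ is a Hopf algebra.

Part (2) leaves open which deformations and quotients occur. Part (3) leaves open whether connectedness is needed, and what can be done without it. We address these questions here.

Our first result is a rigidity theorem. A co-operad with multiplication that has a bi-algebra co-unit is canonically a free construction, and this gives an equivalence of categories (Theorem 2.3). One can go further and drop the co-unit altogether. Every morphism from $B$ to a co-unital bi-algebra factors through a universal quotient $B_e$, indexed by an idempotent character $e$. We prove that each $B_e$ is the bi-algebra of a free construction (Theorem 2.8). For the deformations in part (2), a multiplicative left co-unit makes the product rigid, and a two-sided co-unit makes the co-product rigid (Theorem 3.1). Two examples show that neither property alone forces a free construction.

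Next we turn part (3) into an equivalence. The quotient $\mathcal H$ has an antipode if and only if the unary co-algebra $V(1)$ is co-nilpotent (Theorem 4.3). We do not use the assumption of [GKT, §2.5] that tensor products preserve kernels. We also allow nullary operations, which are singled out in [GKT, §2.11] as a possible obstacle. For an arbitrary co-unital $V$, the bi-algebra embeds into its Hopf envelope. The envelope is the free product of the free Hopf algebra on $V(1)$ with a tensor algebra (Theorem 4.4).

The closest later work is that of Kaufmann and Mo [KM]. Extending an argument of Takeuchi [T], they test convolution invertibility on the bottom term of a suitable filtration, under an Ext condition. They show that a pathlike bi-algebra is Hopf exactly when its group-like elements form a group, and they embed such bi-algebras into localizations under Ore and cancellation conditions. Our results need no pathlike or Ore condition. Hopf algebras of operads are also studied in [CL] and, in characteristic zero without nullary operations, in [F]. Our description of the free constructions is a non-connected counterpart of the correspondence of Loday and Ronco between right-sided Hopf algebras and brace algebras [LR].

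The paper is organized as follows. In §1 we recall the constructions of [GKT]. The two freeness theorems are proved in §2 and applied to deformations in §3. Antipodes and envelopes are the subject of §4, and the symmetric case is treated in §5. An appendix records the construction of the Hopf envelope over a ring.

### Notation

We fix a non-zero commutative ring $R$. Modules and tensor products are over $R$, and nothing is assumed flat. We write $TM$, $\bar TM$ and $SM$ for the tensor, reduced tensor and symmetric algebras, and $\hat TM=\prod_k M^{\otimes k}$. A word of length $k$ in $TM$ is written $[x_1]\cdots[x_k]$ when it has to be distinguished from a product in $M$. A grading of $M$ by arity extends additively to $TM$.

A *bi-algebra* is a unital algebra with a co-associative co-product $\Delta$ that is a unital algebra map. A *character* is a unital algebra map to $R$. A *bi-algebra co-unit* is a two-sided co-unit which is a character, and a bi-algebra having one is *co-unital*. The iterated co-product with $j$ factors is $\Delta^{(j)}$, and $*$ denotes convolution.

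## 1. Preface: the constructions

In this section we recall the objects of [GKT], in a form suited to computation.

### 1.1. Co-operads with multiplication

**Definition 1.1.** A (non-$\Sigma$) *co-operad* is a graded module $X=\bigoplus_{n\ge0}X(n)$ with a linear map
$$\gamma=\sum_k\gamma_k:\ X\longrightarrow\bigoplus_{k\ge0}X(k)\otimes X^{\otimes k}\subset X\otimes TX .$$
We require that $\gamma X(n)\subset X\otimes (TX)(n)$, that $\gamma_0x=x\otimes1$ for $x\in X(0)$, and that
$$(\gamma\otimes \mathrm{id})\gamma=(\mathrm{id}\otimes\Gamma)\gamma, \tag{1.1}$$
where $\Gamma:TX\to TX\otimes TX$ is the multiplicative extension of $\gamma$. The co-operad is *co-unital* if some linear form supported on $X(1)$ extends multiplicatively to a co-unit for $\Gamma$.

The requirement that $\gamma$ land in a direct sum is the local finiteness assumed in [GKT, §2.3]. It is automatic if $X(0)=0$.

**Definition 1.2.** A *multiplication* on $X$ is an associative product, additive in the arity, for which $\gamma:X\to X\otimes TX$ is multiplicative.

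Adjoin a unit to obtain $B=R\oplus X$, and set $\gamma1=1\otimes1$. Let $m:TX\to B$ multiply the letters of a word. The compatibility then reads
$$\gamma m=(m\otimes \mathrm{id})\Gamma. \tag{1.2}$$
The co-product of $B$ is $\Delta=(\mathrm{id}\otimes m)\gamma$. It is co-associative because $\Delta m=(m\otimes m)\Gamma$ and $m$ is onto. This is the bi-algebra of [GKT, §3.1].

For a co-operad $V$, the *free construction* is $V^{nc}=\bar TV$. Its structure map is $\Gamma$, followed by the inclusion $TV\subset T(\bar TV)$ on the right factor. Its bi-algebra is $(TV,\Gamma)$.

### 1.2. The depth filtration

Suppose that $X(0)=0$. Put
$$F^{\ge p}=\{x\in X:\gamma_kx=0\text{ for }k<p\},\qquad Gr^p=F^{\ge p}/F^{\ge p+1}.$$
The module $Gr=\bigoplus_p Gr^p$ inherits a product. It also inherits a co-product, in which $(\mathrm{id}\otimes m)\gamma_k$ is read as a map $Gr^p\to Gr^p\otimes Gr^k$. The piece $Gr^1$ is a co-operad, and multiplication gives a morphism $(Gr^1)^{nc}\to Gr$; see [GKT, §3.2]. This is the map which is shown to be surjective in [GKT, §3.3] when $B$ has a left co-unit.

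### 1.3. The Hopf quotient

A co-unital co-algebra with a group-like element $u$ is *co-nilpotent* if each of its elements is killed by
$$\bar\Delta^{(j)}=(\mathrm{id}-u\epsilon)^{\otimes j}\Delta^{(j)}$$
for all large $j$. Under the assumptions of [GKT, §2.5] this is the same as being connected.

If $V$ is a co-unital co-operad, then $C=V(1)$ is a co-unital co-algebra with co-product $\gamma_1$. Given $u\in C$ with $\gamma u=u\otimes u$ and $\epsilon(u)=1$, one forms the co-unital bi-algebra
$$\mathcal H=TV/(1-u).$$

## 2. Rigidity of co-operads with multiplication

Throughout this section, $X$ is a co-operad with multiplication and $B=R\oplus X$. The guiding observation is that a co-unit, applied to the left factor of $\gamma$, gives a section of $m$. We first use this section directly. We then show that an idempotent character is enough.

### 2.1. The splitting map

For a linear form $e$ on $B$, put
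$$\phi_e=(e\otimes \mathrm{id})\gamma:B\to TX,\qquad P_e=m\phi_e=(e\otimes \mathrm{id})\Delta,\qquad \rho_e=(\mathrm{id}\otimes e)\Delta .$$
The maps $\phi_e$ and $P_e$ preserve arity. If $e$ is a character, all three are algebra maps.

The operators $P_e$ and $\rho_e$ make sense in any co-algebra. By co-associativity each $P_e$ commutes with each $\rho_f$, and
$$\begin{gathered}
fP_e=e*f=e\rho_f,\qquad P_fP_e=P_{e*f},\qquad \rho_e\rho_f=\rho_{e*f},\\
\Delta P_e=(P_e\otimes \mathrm{id})\Delta,\qquad \Delta\rho_e=(\mathrm{id}\otimes\rho_e)\Delta,\qquad (\rho_e\otimes \mathrm{id})\Delta=(\mathrm{id}\otimes P_e)\Delta .
\end{gathered}\tag{2.1}$$

**Lemma 2.1.** *For every linear form $e$ on $B$,*
$$\Gamma\phi_e=(\phi_e\otimes \mathrm{id})\gamma,\tag{2.2}$$
$$\gamma P_e=(P_e\otimes \mathrm{id})\gamma,\tag{2.3}$$
$$(\mathrm{id}\otimes\phi_em)\gamma=(\rho_e\otimes \mathrm{id})\gamma.\tag{2.4}$$

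*Proof.* Applying $e$ to the first factor of (1.1) gives (2.2). Applying $m\otimes \mathrm{id}$ to (2.2) and using (1.2) gives (2.3). By (1.2) we have $\phi_em=(em\otimes \mathrm{id})\Gamma$. Hence applying $em$ to the middle factor of (1.1) gives (2.4). ∎

### 2.2. The co-unital case

Let $X^k$ be the span of the products of $k$ elements of $X$, with $X^0=R$.

**Lemma 2.2.** *Let $\epsilon$ be a two-sided co-unit of the co-algebra $B$, not necessarily multiplicative. Let $\epsilon_k$ be its component of arity $k$, and put $P_k=P_{\epsilon_k}$ and $V=P_1B$.*

1. *The map $\rho_{\epsilon_k}$ is the projection onto $B(k)$.*
2. *The $P_k$ are orthogonal idempotents whose sum is locally finite and equal to $\mathrm{id}$. Moreover $P_kB\subset X^k$ and $P_0X=0$.*
3. *For $v\in V$ we have $\epsilon(v)=\epsilon_1(v)$ and $\phi_\epsilon v=[v]$.*

*Proof.* Part (1) follows from $\rho_\epsilon=\mathrm{id}$ and $\Delta B(n)\subset B\otimes B(n)$. It gives $\epsilon_j*\epsilon_k=\delta_{jk}\epsilon_k$, so the $P_k$ are orthogonal idempotents.

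The map $\phi_{\epsilon_k}$ is the component of $\phi_\epsilon$ of length $k$. Hence $P_kB\subset X^k$ and $\sum_kP_k=P_\epsilon=\mathrm{id}$. Comparing components in $R\oplus X$ gives $P_0X=0$.

Finally, $\epsilon P_1=\epsilon_1*\epsilon=\epsilon_1$. By (2.3) it follows that $\phi_\epsilon P_1x=\phi_{\epsilon_1}x=[P_1x]$. ∎

**Theorem 2.3 (Rigidity).** *Suppose that $B$ has a bi-algebra co-unit. Then $V=P_1B$ is a co-unital sub-co-operad of $X$, and multiplication is an isomorphism of co-operads with multiplication*
$$V^{nc}\xrightarrow{\ \cong\ }X.$$
*Thus the free construction is an equivalence from co-unital co-operads to co-operads with multiplication and a bi-algebra co-unit. On both sides, morphisms preserve the co-unit.*

*Proof.* The map $\phi=\phi_\epsilon$ is now multiplicative, and $\phi X\subset\bar TX$ because $P_0X=0$. Taking components of length $k$ gives
$$P_k(x_1\cdots x_k)=P_1x_1\cdots P_1x_k\qquad(x_i\in X).$$
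Therefore $P_k=P_km\phi_{\epsilon_k}=m\,T(P_1)\,\phi_{\epsilon_k}$. Summing over $k$ shows that the restriction $\sigma:TV\to B$ of $m$ is onto. By Lemma 2.2(3), $\phi\sigma$ is the inclusion $TV\subset TX$. So $\sigma$ is an algebra isomorphism with inverse $\phi$.

Since $\rho_\epsilon=\mathrm{id}$, equation (2.4) gives $\gamma=(\mathrm{id}\otimes\phi m)\gamma$. Hence $\gamma B\subset B\otimes TV$, and (2.3) then gives $\gamma V\subset V\otimes TV$. Thus $V$ is a sub-co-operad, and $\sigma$ respects $\gamma$ by (1.2). The form $\epsilon|_V$ is supported in arity one by Lemma 2.2(3). Its multiplicative extension is $\epsilon\sigma$, so $V$ is co-unital.

Morphisms commute with $P_1=(\epsilon\otimes \mathrm{id})\gamma_1$. Hence $X\mapsto V$ is a functor and $\sigma$ is natural. On a free construction, $P_1$ is the projection onto words of length one. The two functors are therefore quasi-inverse. ∎

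**Remark 2.4.** If $X(0)=0$, this proof uses only identities between morphisms, images of idempotents, and sums that are finite in each arity. It then applies in the Abelian symmetric monoidal categories of [GKT], for instance to chain complexes.

### 2.3. Removing the co-unit

We now make no assumption on $B$. If $f:B\to H$ is a morphism to a co-unital bi-algebra, then $e=\epsilon_Hf$ is a character with $e*e=e$. Fix such an *idempotent character* $e$. Then $P=P_e$ and $\rho=\rho_e$ are commuting idempotent algebra maps. Put
$$\Pi=P\rho,\qquad B_e=\Pi B .$$
We call $B_e$ the *corner* of $B$ at $e$.

**Lemma 2.5.** *The corner is a co-unital bi-algebra, with co-product $(\Pi\otimes\Pi)\Delta$ and co-unit $e$. The map $\Pi:B\to B_e$ is universal among morphisms $f$ to co-unital bi-algebras $H$ with $\epsilon_Hf=e$.*

*Proof.* By (2.1), $\Delta\Pi=(P\otimes\rho)\Delta$, and so $(\Pi\otimes\Pi)\Delta\Pi=(\Pi\otimes\Pi)\Delta$. Thus the surjection $\Pi$ respects co-products, and $B_e$ is co-associative. The co-unit identities follow from $e\Pi=e$ and $(e\otimes\Pi)\Delta=\Pi=(\Pi\otimes e)\Delta$. For $f$ as in the statement, the co-unit identities of $H$ give $fP=f=f\rho$. ∎

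A graded retract of a connected graded tensor algebra is a tensor algebra, by the familiar Nakayama argument. That argument does not suffice when $X(0)\neq0$. In Step 3 below we use the comodule structure in its place. Comodules are right $B$-comodules, with no co-unit axiom.

**Proposition 2.6.** *There is a graded direct summand $W$ of $D=PB$ such that $\Delta W\subset W\otimes B$ and multiplication $TW\to D$ is bijective.*

*Proof.* The tensor algebra of a comodule is a comodule algebra, and its co-action preserves length. By (2.2), $\phi=\phi_e:B\to TX$ is a graded map of comodule algebras.

*Step 1: a section.* Let $z:B\to R\subset B$ be the component of $\phi$ of length zero. It is a character and a comodule map. It equals $e$ on $B(0)$ and vanishes in positive arity. Since $eP=e$ and $P$ preserves arity, $zP=z$. Hence $P-z$ is an idempotent graded comodule map. Its image is the ideal $J=D\cap\ker z$ of $D$, and $D=R\oplus J$.

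Define a graded map of comodule algebras
$$q:TX\to TJ,\qquad q[x]=z(x)+[(P-z)x].$$
If $m_J:TJ\to D$ is multiplication, then $m_Jq=Pm$. Therefore $s=q\phi|_D$ satisfies $m_Js=P^2|_D=\mathrm{id}_D$.

*Step 2: the generators.* Let $\pi:J\to J$ be the component of $s|_J$ of length one. The equation $m_Js=\mathrm{id}$ shows that $sJ\subset\bar TJ$ and that $\pi x\equiv x \pmod{J^2}$. Since $s$ is multiplicative, $\pi J^2=0$. So $\pi$ is an idempotent graded comodule map. Put $W=\pi J$.

Let $\sigma:TW\to D$ be multiplication, and let $\psi=T(\pi)s:D\to TW$. Both are graded maps of comodule algebras. For $w\in W$, the element $\psi\sigma[w]$ is $[w]$ plus longer words. Hence $\psi\sigma$ preserves the shortest non-zero component of any element of $TW$. In particular $\sigma$ is injective.

*Step 3: surjectivity.* The algebra map $\sigma\psi$ preserves $J$ and induces the identity on $J/J^2$. So $\nu=\mathrm{id}-\sigma\psi$ is a graded comodule endomorphism of $D$ with $\nu^jD\subset J^j$ for all $j\ge1$.

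The character $e$ vanishes on $J^j\cap B(n)$ whenever $j>n$. Indeed, a product of $j$ homogeneous elements of $J$ of total arity $n$ has a factor in $J(0)$, and on $J(0)$ we have $e=z=0$.

Now let $x\in D$, and write $\Delta x=\sum x'\otimes x''$ as a finite sum with homogeneous $x'\in D$. Since $P$ is the identity on $D$,
$$\nu^jx=(e\otimes \mathrm{id})\Delta\nu^jx=\sum e(\nu^jx')\,x'' .$$
This vanishes once $j$ exceeds the arities of all the $x'$. Thus $\nu$ is locally nilpotent, $\sigma\psi$ is bijective, and $\sigma$ is onto. ∎

It remains to recover a co-operad. The map $\rho$ need not preserve arity, so we construct a new arity grading.

**Lemma 2.7.** *Let $TV$ be a co-unital bi-algebra under concatenation, and suppose that $\Delta V\subset V\otimes TV$. Then $V$ has a grading for which $\Delta|_V$ makes it a co-unital co-operad.*

*Proof.* Let $\lambda_k$ be the restriction of the co-unit to $V^{\otimes k}$, extended by zero. Since $\Delta V^{\otimes k}\subset V^{\otimes k}\otimes TV$, the map $P_{\lambda_k}$ is the projection onto $V^{\otimes k}$. Hence $\lambda_j*\lambda_k=\delta_{jk}\lambda_k$.

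The maps $\rho_n=\rho_{\lambda_n}$ are therefore orthogonal idempotents with locally finite sum $\mathrm{id}$. They preserve $V$. As the co-unit is multiplicative, $\rho_n(xy)=\sum_i\rho_i(x)\rho_{n-i}(y)$. If we put $V(n)=\rho_nV$, it follows that $\rho_n$ is the projection onto $(TV)(n)$.

By (2.1),
$$(\rho_k\otimes \mathrm{id})\Delta=(\mathrm{id}\otimes P_{\lambda_k})\Delta,\qquad \Delta\rho_n=(\mathrm{id}\otimes\rho_n)\Delta.$$
The first identity gives $\Delta V\subset\bigoplus_kV(k)\otimes V^{\otimes k}$. The second gives $\Delta V(n)\subset V\otimes(TV)(n)$. The component of $\Delta v$ with $k=0$ is $\rho_0v\otimes1$. Finally, $\epsilon\rho_n=\lambda_n$ vanishes on $V$ unless $n=1$. ∎

**Theorem 2.8.** *For a co-unital bi-algebra $H$, the following are equivalent.*

1. *$H$ is the bi-algebra of a co-operad with multiplication.*
2. *$H$ is a corner of the bi-algebra of a co-operad with multiplication, the latter not assumed to have any co-unit.*
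3. *$H$ is a tensor algebra $TV$ with $\Delta V\subset V\otimes TV$.*
4. *$H$ is the bi-algebra of the free construction on a co-unital co-operad.*

*Proof.* The implication (4)⇒(1) is clear, (1)⇒(2) follows by taking $e=\epsilon$, and (3)⇒(4) is Lemma 2.7.

For (2)⇒(3), write $PB=TW$ as in Proposition 2.6. The algebra map $\rho$ preserves $W$, so it acts on $TW$ as $T(\rho|_W)$. Hence $B_e=TV$ with $V=\rho W=\Pi W$. For $v\in V$ we have $\Delta v\in W\otimes B$, and so $(\Pi\otimes\Pi)\Delta v\in V\otimes B_e$. ∎

## 3. The deformation of the associated graded

We return to the setting of the deformation theorem of [GKT, §3.3]. We treat separately the two ways in which a left co-unit can fail to be a bi-algebra co-unit.

### 3.1. Rigidity of the product and of the co-product

**Theorem 3.1.** *Suppose that $X(0)=0$ and that the co-algebra $B$ has a left co-unit $\epsilon$.*

1. *If $\epsilon$ is multiplicative, then $(Gr^1)^{nc}\to Gr$ is bijective, and $X\cong Gr$ as algebras.*
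2. *If $\epsilon$ is two-sided, then $X$ itself is a quotient of $(Gr^1)^{nc}$, and $X\cong Gr$ as co-algebras.*
3. *If both hold, then $X\cong(Gr^1)^{nc}\cong Gr$ as co-operads with multiplication.*

*Proof.* Multiplicativity of $\gamma$ gives $X^p\subset F^{\ge p}$. The equation $x=m\phi_\epsilon x$ gives the reverse inclusion.

(1) Apply Proposition 2.6 with $e=\epsilon$. Then $D=B$ and $J=X$. So $X=\bar TW$, and the depth filtration is the filtration by length.

(2) We use the notation of Lemma 2.2. If $x\in F^{\ge p}$, then $P_kx=0$ for $k<p$. Together with $P_kB\subset X^k$, this gives $F^{\ge p}=\bigoplus_{k\ge p}P_kB$. By (2.1) and Lemma 2.2(1),
$$\Delta(P_pB)\subset\bigoplus_k\,(P_pB)(k)\otimes P_kB .$$
The identifications $P_pB\cong Gr^p$ therefore form an isomorphism of co-algebras.

Let $\chi$ be the character of $TX$ extending $\epsilon_1$, and put $r=(\mathrm{id}\otimes\chi)\gamma$. Applying $\chi$ to the middle factor of (1.1) gives
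$$(\mathrm{id}\otimes T(P_1))\gamma=(r\otimes \mathrm{id})\gamma. \tag{3.1}$$
Let $x\in X(n)$. All letters in the right factor of $\gamma_nx$ are unary. Moreover $P_1$ is the identity on $X(1)$, because $X^2\cap X(1)=0$. Thus (3.1) gives $\gamma_nx=(r\otimes \mathrm{id})\gamma_nx$. Now $(\mathrm{id}\otimes\epsilon m)\gamma_nx=x$, since this is the component of arity $n$ of $\rho_\epsilon x$. Hence $r=\mathrm{id}$.

By (3.1), $\gamma X\subset X\otimes TV$. So $V\cong Gr^1$ is a sub-co-operad by (2.3), and it generates $X$ because $x=m\phi_\epsilon x$.

(3) This follows from Theorem 2.3. ∎

### 3.2. Both hypotheses are needed

**Example 3.2 (A one-sided co-unit).** Let $X$ be the free non-unital algebra on $a,b$ of arity one and $c$ of arity two. Set
$$\gamma a=a\otimes[a],\qquad \gamma b=a\otimes[b],\qquad \gamma c=a\otimes[c]+c\otimes[a][a]+b\otimes[a^2],$$
and extend multiplicatively. It suffices to check (1.1) on the generators. It is clear for $a$ and $b$. On $c$ both sides equal
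$$a\otimes[a]\otimes[c]+a\otimes[b]\otimes[a^2]+\gamma c\otimes[a][a].$$
The character with $\epsilon(a)=1$ and $\epsilon(b)=\epsilon(c)=0$ is a left co-unit.

In a free construction $X=V^{nc}$ one has $\gamma_1X\subset X\otimes V$ and $V\cap X^2=0$. Here the coefficient of $b$ in $\gamma_1c$ is the non-zero element $a^2$ of $X^2$. So $X$ is not a free construction, although it is a free algebra.

**Example 3.3 (A non-multiplicative co-unit).** Let $X$ have basis $a,b$ in arity one, $a^2,w$ in arity two, and $a^3$ in arity three. The non-zero products of basis elements are
$$a\cdot a=a^2,\qquad a\cdot a^2=a^2\cdot a=a\cdot w=a^3 .$$
Associativity only concerns triples of unary elements, where it is clear. Set
$$\gamma a^i=a^i\otimes[a]^i,\qquad \gamma b=b\otimes[b],\qquad \gamma w=b\otimes[w]+w\otimes[a][a].$$
This map is multiplicative: $\gamma a\cdot\gamma w=a^3\otimes[a]^3$, and all other products of two of these tensors that involve $\gamma b$ or $\gamma w$ vanish. Equation (1.1) is clear except on $w$, where both sides equal $b\otimes[b]\otimes[w]+\gamma w\otimes[a][a]$.

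The form with $\epsilon(a^i)=\epsilon(b)=1$ and $\epsilon(w)=0$ is a two-sided co-unit. Since $aw\in F^{\ge3}$, the algebra $Gr$ is commutative. The algebra $X$ is not, as $wa=0$. So the deformation is non-trivial.

## 4. Hopf structure

By Theorem 2.8 it is enough to study free constructions. In this section $V$ is any co-unital co-operad, $B=TV$ and $C=V(1)$. We first show that convolution invertibility depends only on the unary part. We then apply this to the quotient $\mathcal H$ and to the Hopf envelope.

### 4.1. Reduction to the unary part

Put $V_{\ne1}=\bigoplus_{n\ne1}V(n)$, and let $K$ be the ideal it generates, so that $B=TC\oplus K$. Let $\mathrm{pr}$ and $\kappa$ be the projections onto these two summands. Give $TC$ the co-product extending that of $C$. Then $\mathrm{pr}:B\to TC$ is a morphism of co-unital bi-algebras, as one sees on $V$.

If $V(0)=0$, then $TC$ is the degree zero part of a non-negative grading of $B$. The first assertion of Theorem 4.2 below is then an instance of the arguments of [T] and [KM]. In general this grading takes negative values, and $TC$ need not be a sub-co-algebra of $B$. The following bound takes the place of the grading.

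**Lemma 4.1.** *For every $x\in B$ there is an $N$ such that, for all $j$, the element $\Delta^{(j)}x$ is a sum of tensors of words in homogeneous letters, each tensor having at most $N$ non-unary letters in total.*

*Proof.* We may assume that $x$ has length $\ell$ and arity $n$, and that $j\ge2$. Choose $d$ with $\Delta x\in B\otimes\bigoplus_{k\le d}V^{\otimes k}$.

The module $B^{\otimes j}$ is a direct sum indexed by *shapes* $\tau=(\tau_1,\dots,\tau_j)$, where $\tau_i$ lists the arities of the letters of the $i$-th word. Let $\Delta_\tau x$ be the corresponding component of $\Delta^{(j)}x$, and suppose it is non-zero. Then $\tau_1$ has length $\ell$, the length of $\tau_{i+1}$ is the sum of the entries of $\tau_i$, and the entries of $\tau_j$ sum to $n$. So $\tau$ describes a planar forest with $j$ levels, and
$$\sum_{a\text{ an entry of }\tau}(a-1)=n-\ell. \tag{4.1}$$

Suppose that $\tau_i$ has an entry $0$, with $i<j$. Form $\tau'$ by changing this entry to $1$ and inserting a $0$ above it in $\tau_{i+1}$. Merging the levels $i$ and $i+1$ gives the same shape for $\tau$ as for $\tau'$. Hence $\Delta_\tau x$ and $\Delta_{\tau'}x$ arise from the same component of $\Delta^{(j-1)}x$, by applying components of $\gamma$ to the letters of the $i$-th word.

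These components of $\gamma$ differ at just one letter $v\in V(0)$. There $\tau$ uses $\gamma_0v=v\otimes1$, while $\tau'$ uses $\gamma_1v$. Since $(\epsilon\otimes \mathrm{id})\gamma_1v=v$, the element $\Delta_\tau x$ is the image of $\Delta_{\tau'}x$ under a linear map. In particular $\Delta_{\tau'}x\ne0$.

Repeating this move, we reach a non-zero component with the same number of zeros, all in the last level. That level has length at most $d$, because $\Delta^{(j)}=(\Delta^{(j-1)}\otimes \mathrm{id})\Delta$. So $\tau$ has at most $d$ zeros. By (4.1) it has at most $n+d$ entries greater than one. ∎

Let $A$ be an algebra. Call a linear map $f$ from a co-unital co-algebra to $A$ *totally invertible* if there are maps $f=f_0,f_1,f_2,\dots$ such that $f_{i+1}$ is the convolution inverse of $f_i$. Here convolution is taken with respect to $\Delta$ for even $i$, and with respect to the opposite co-product for odd $i$.

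**Theorem 4.2.** *A linear map $f:B\to A$ is convolution invertible if and only if $f|_{TC}$ is. The same holds for total invertibility. If $f$ is an algebra map, it is convolution invertible if and only if $f|_C$ is invertible in $\mathrm{Hom}(C,A)$.*

*Proof.* Let $E=\mathrm{Hom}(B,A)$. Using $\mathrm{pr}$, identify $E_0=\mathrm{Hom}(TC,A)$ with the set of maps vanishing on $K$. It is a subring of $E$ for both convolution products. Let $\mathcal N\subset E$ consist of the maps
$$h\circ(\mathrm{id}\otimes\kappa\otimes \mathrm{id})\Delta^{(3)},\qquad h\in\mathrm{Hom}(B^{\otimes3},A).$$
By co-associativity, $\mathcal N$ is a two-sided ideal for both products. It contains $f\kappa$, as one sees by taking $h=\epsilon\otimes f\otimes\epsilon$. Hence $f\equiv f\,\mathrm{pr} \pmod{\mathcal N}$, and
$$E/\mathcal N=E_0/(E_0\cap\mathcal N).$$

A product of $i$ elements of $\mathcal N$ factors through $(\mathrm{id}\otimes\kappa\otimes \mathrm{id})^{\otimes i}\Delta^{(3i)}$. By Lemma 4.1 it kills a given $x$ once $i$ is large. So for $g\in\mathcal N$, the locally finite sum $\sum_ig^{*i}$ inverts $\epsilon-g$. This sum lies in $E_0$ if $g$ does.

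It follows that an element of $E$, or of $E_0$, is invertible exactly when its class in $E/\mathcal N$ is, and that the inverse maps to the inverse. This holds for both products. By induction along the sequence $(f_i)$, total invertibility is also detected in $E/\mathcal N$. This proves the first two assertions.

Restriction from $TC$ to its sub-co-algebra $C$ preserves invertibility. Conversely, let $f$ be an algebra map, and extend an inverse $g$ of $f|_C$ anti-multiplicatively to $TC$. The elements of $TC$ on which $f*g=g*f=\epsilon$ form a sub-algebra containing $C$. So $g$ inverts $f|_{TC}$. ∎

### 4.2. The criterion for an antipode

**Theorem 4.3.** *Let $u\in C$ satisfy $\gamma u=u\otimes u$ and $\epsilon(u)=1$, and let $\mathcal H=B/(1-u)$. The following are equivalent.*

1. *$\mathcal H$ is a Hopf algebra.*
2. *$C$ is co-nilpotent.*
3. *$\mathcal H$ is co-nilpotent.*

*Proof.* Write $V=Ru\oplus\bar V$ and $C=Ru\oplus\bar C$, where the bar denotes the kernel of $\epsilon$. Then $\mathcal H=T\bar V$ as an algebra. Let $f:B\to\mathcal H$ be the projection, and put $\bar f=f-\epsilon$.

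(1)⇒(2). The composite of $f$ with the antipode inverts $f$. By Theorem 4.2, $f|_C$ is invertible in $\mathrm{Hom}(C,T\bar V)$. In the larger ring $\mathrm{Hom}(C,\hat T\bar V)$ its inverse is the geometric series
$$c\longmapsto\epsilon(c)+\sum_{j\ge1}(-1)^j\bar\Delta_C^{(j)}c .$$
Inverses are unique, so this series lies in $T\bar V$ for each $c$. Its $j$-th term has length $j$. Hence almost all terms vanish.

(2)⇒(3). We must show that $\bar f^{\otimes j}\Delta^{(j)}x=0$ for each $x\in B$ and all large $j$.

Consider first the bi-algebra $TC$. For $c\in C$, expand $\Delta_C^{(j)}c$ according to $C=Ru\oplus\bar C$. The component having $\bar C$ in exactly $i$ given places is $\bar\Delta_C^{(i)}c$ with copies of $u$ inserted. It therefore vanishes for large $i$, independently of $j$. So for each $y\in TC$, the number of letters from $\bar C$ in $\Delta_{TC}^{(j)}y$ is bounded. Since $\bar f$ kills all powers of $u$, we get
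$$\bar f^{\otimes M}\Delta^{(M)}_{TC}y=0\qquad\text{for large }M. \tag{4.2}$$

Now write $\Delta^{(3)}x=\sum x'\otimes x''\otimes x'''$ as a finite sum. Choose $M$ such that (4.2) holds for all the elements $y=\mathrm{pr}(x'')$. By co-associativity,
$$\big(\mathrm{id}^{\otimes a}\otimes(\bar f\,\mathrm{pr})^{\otimes M}\otimes \mathrm{id}^{\otimes b}\big)\Delta^{(a+M+b)}x=0\qquad(a,b\ge0).$$
Take $N$ as in Lemma 4.1 and let $j\ge(N+1)M$. Expand $\bar f^{\otimes j}$ using $\bar f=\bar f\,\mathrm{pr}+\bar f\kappa$. Each term has either more than $N$ factors $\bar f\kappa$, or $M$ consecutive factors $\bar f\,\mathrm{pr}$. In both cases it kills $\Delta^{(j)}x$.

(3)⇒(1). The series $\sum_j(\epsilon-\mathrm{id})^{*j}$ is locally finite and is an antipode. ∎

### 4.3. The Hopf envelope

When $C$ is not co-nilpotent, or has no group-like element at all, the quotient $\mathcal H$ provides no Hopf algebra. We can enlarge $B$ instead. Let $\mathsf H(-)$ denote the Hopf envelope of Appendix A, so that $\mathsf H(TC)$ is Takeuchi's free Hopf algebra on $C$. Write $\amalg$ for the free product of algebras.

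**Theorem 4.4.** *For every co-unital co-operad $V$, the canonical map $B\to\mathsf H(B)$ is injective. There is an isomorphism of algebras*
$$\mathsf H(B)\cong\mathsf H(TC)\amalg T(V_{\ne1})$$
*compatible with the maps from $B=TC\amalg T(V_{\neq1})$. In particular, every bi-algebra as in Theorem 2.8 embeds into a Hopf algebra.*

*Proof.* By Lemma A.1, algebra maps $\mathsf H(B)\to A$ correspond to totally invertible algebra maps $B\to A$. By Theorem 4.2, these are the pairs consisting of a totally invertible algebra map $TC\to A$ and an arbitrary algebra map $T(V_{\ne1})\to A$. Lemma A.1 and the Yoneda lemma give the isomorphism.

For injectivity we adapt the Magnus embedding of a free group [Mag]. Consider the algebra map
$$\mu:B\to\hat TV,\qquad \mu(v)=\epsilon(v)+v\quad(v\in V).$$
It is injective, being an automorphism of $TV$ followed by the inclusion into $\hat TV$. Any linear map $g:B\to\hat TV$ with constant term $\epsilon$ is invertible for either convolution product. Its inverse is $\sum_j(\epsilon-g)^{*j}$, which again has constant term $\epsilon$. So $\mu$ is totally invertible, and hence it factors through $\mathsf H(B)$. ∎

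The free product formula parallels Takeuchi's description, over a field, of the free Hopf algebra on a co-algebra in terms of its coradical [T].

**Example 4.5 (Simplicial sets).** Suppose that $C$ has a basis $G$ of group-like elements. An algebra map on $TC$ is then totally invertible exactly when it sends $G$ to units. So $\mathsf H(TC)$ is the group algebra of the free group on $G$, and $\mathsf H(B)$ is obtained from $B$ by inverting $G$.

This applies to the co-operad of any simplicial set [GKT, §4], with $G$ the set of edges. Such localizations are considered in [KM]. Here $B$ always embeds, although the free monoid on $G$ fails the Ore condition as soon as $G$ has two elements.

**Example 4.6 (Substitution in several variables).** Let $V$ be dual to the endomorphism operad of $R^d$, taken in positive arities, with $d\ge2$. Then $C$ is the dual of the matrix algebra $M_d(R)$. It has no group-like element, so $\mathcal H$ is not defined. Theorem 4.4 nevertheless embeds $B$ into a Hopf algebra, built from the free Hopf algebra on the matrix co-algebra.

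## 5. The symmetric version

In the symmetric case, [GKT, §2.9] passes to co-invariants and uses symmetric algebras. We first isolate the structure present on the co-invariants and transfer our results to it. The antipode criterion then needs one further argument.

### 5.1. Unordered co-operads

**Definition 5.1.** An *unordered co-operad* is defined as in Definition 1.1, with $SX$ in place of $TX$ and with $X(0)=0$. A *multiplication* on it is defined as in Definition 1.2, and is required to be commutative.

If $Y$ is a symmetric co-operad on non-empty finite sets, then $\bigoplus_nY(n)_{\mathbb S_n}$ is an unordered co-operad, with $\gamma$ given by the sum over set partitions. A non-$\Sigma$ co-operad with $X(0)=0$ also gives one, through the projection $TX\to SX$. The second case leads to Goncharov's Hopf algebra.

**Theorem 5.2.** *Theorems 2.3, 2.8 and 3.1 hold for unordered co-operads, with $S$ in place of $T$. So do Theorems 4.2 and 4.4, with $A$ commutative, Hopf envelopes replaced by their Abelianizations, and $\amalg$ replaced by $\otimes$.*

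*If, in Theorem 2.3, $X$ is given by the co-invariants of a symmetric co-operad, then $V$ is given by the co-invariants of a co-unital symmetric co-operad.*

*Proof.* The proofs in §2 and §3.1 use three properties of $T$: its universal property, its grading by length, and the extension of a co-action on $M$ to $TM$. Among commutative algebras $S$ has the same properties. The third holds because $B$ is now commutative. Lemma 4.1 follows directly from (4.1), since there are no nullary letters. The proofs of Theorems 4.2 and 4.4 are then unchanged, with the completed symmetric algebra as the target of $\mu$.

For the last assertion, let $Y$ be the symmetric co-operad. The form $\epsilon_1$ on $Y(1)=X(1)$ is idempotent. In the decomposition map of $Y$, apply $\epsilon_1$ either at the root or to all the branches. This gives two commuting idempotents on $Y$. The image of their product is a co-unital symmetric co-operad, by the computation of Lemma 2.5 with the composition product in place of $\otimes$. On co-invariants the two idempotents induce $P_1$ and the map $r$ of (3.1), and we showed that $r=\mathrm{id}$. So the co-invariants of the image are $V$, with its given structure map. ∎

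### 5.2. The antipode

**Theorem 5.3.** *Let $V$ be a co-unital unordered co-operad, let $u\in C=V(1)$ be group-like, and let $\mathcal H=SV/(1-u)$. Then $\mathcal H$ is a Hopf algebra if and only if*

$(\ast)$ *for each $c\in C$, the image of $\bar\Delta^{(j)}c$ in $S^j\bar C$ vanishes for large $j$.*

*If $C$ is co-nilpotent, then so is $\mathcal H$. If $R$ is Noetherian, then $(\ast)$ is equivalent to the co-nilpotence of $C$.*

*Proof.* Let $f:SV\to\mathcal H=S\bar V$ be the projection. The geometric series in the proof of Theorem 4.3 shows that $(\ast)$ is equivalent to the invertibility of $f|_C$. By Theorem 5.2 this is equivalent to the invertibility of $f$. An antipode gives an inverse of $f$. Conversely, an inverse of $f$ is multiplicative (see Appendix A) and sends $u$ to $1$, so it descends to an antipode. The proof of (2)⇒(3) in Theorem 4.3 is unchanged.

It remains to deduce co-nilpotence from $(\ast)$ when $R$ is Noetherian. Note that $(\ast)$ is preserved by extension of scalars.

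Suppose first that $R$ is a field. Then $C$ is a union of finite-dimensional sub-co-algebras $C'$ containing $u$. Let $\xi\in C'^*$ satisfy $\xi(u)=0$. Then $\xi^{*j}=\xi^{\otimes j}\bar\Delta^{(j)}$, and $\xi^{\otimes j}$ factors through the symmetric power. So $\xi$ is nilpotent by $(\ast)$. These $\xi$ form a nil ideal of a finite-dimensional algebra, and such an ideal is nilpotent. Hence $C'$ is co-nilpotent.

In general, call an ideal $I\subset R$ *good* if, for each $c\in\bar C$, we have $\bar\Delta^{(j)}c\in I\bar C^{\otimes j}$ for large $j$. Write $\bar\Delta^{(2)}c=\sum c'\otimes c''$ as a finite sum in $\bar C\otimes\bar C$. Then
$$\bar\Delta^{(i+j)}c=\sum\bar\Delta^{(i)}c'\otimes\bar\Delta^{(j)}c''. \tag{5.1}$$
So a product of two good ideals is good.

Suppose that the zero ideal is not good, and let $I$ be maximal among the ideals that are not good. Then $I$ is prime. Indeed, if $ab\in I$ with $a,b\notin I$, then $I$ contains the good ideal $(I+Ra)(I+Rb)$, which is impossible. Passing to $R/I$, we may assume that $R$ is a domain in which exactly the non-zero ideals are good.

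Fix $c\in\bar C$. By the case of the field of fractions, there are $i$ and $t\ne0$ with $t\,\bar\Delta^{(i)}c'=0$ for all the finitely many $c'$. Since $Rt$ is good, all the $\bar\Delta^{(j)}c''$ lie in $t\bar C^{\otimes j}$ for large $j$. By (5.1), $\bar\Delta^{(i+j)}c=0$. So the zero ideal is good, a contradiction. ∎

**Remark 5.4.** The last statement covers vector spaces and arbitrary Abelian groups. We have not determined whether $(\ast)$ implies co-nilpotence over every non-Noetherian ring. We have also not treated nullary operations in the symmetric case. Neither restriction occurs in §2 or §4.

## Appendix A. Hopf envelopes

The following construction is due to Takeuchi [T] and Manin [Man]. We include it to make clear that it needs no assumption on $R$.

First, the convolution inverse $g$ of an algebra map $f:D\to A$ on a co-unital bi-algebra is anti-multiplicative. Indeed, both $x\otimes y\mapsto g(xy)$ and $x\otimes y\mapsto g(y)g(x)$ invert $x\otimes y\mapsto f(xy)$ in $\mathrm{Hom}(D\otimes D,A)$.

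**Lemma A.1.** *Every co-unital bi-algebra $D$ has a universal co-unital morphism $D\to\mathsf H(D)$ to a Hopf algebra. Restriction along it identifies the algebra maps $\mathsf H(D)\to A$ with the totally invertible algebra maps $D\to A$.*

*Proof.* For $i\ge0$ let $D_i$ be a copy of $D$, with product and co-product reversed when $i$ is odd. The free product of the algebras $D_i$ is a co-unital bi-algebra, for which the canonical maps $\iota_i$ are morphisms. Let $\mathcal S$ be its anti-endomorphism with $\mathcal S\iota_i=\iota_{i+1}$. Define $\mathsf H(D)$ as the quotient algebra by the relations
$$\sum\iota_i(x_{(1)})\iota_{i+1}(x_{(2)})=\epsilon(x)=\sum\iota_{i+1}(x_{(1)})\iota_i(x_{(2)}),\qquad x\in D_i .$$
The description of algebra maps follows from these relations and the observation above.

The co-unit respects the relations, and $\mathcal S$ takes those of index $i$ to those of index $i+1$. The co-product takes the left-hand sum to
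$$\sum\iota_i(x_{(1)})\iota_{i+1}(x_{(4)})\otimes\iota_i(x_{(2)})\iota_{i+1}(x_{(3)}),$$
which equals $\epsilon(x)\,1\otimes1$ in $\mathsf H(D)\otimes\mathsf H(D)$. The right-hand sum is treated in the same way. So all three maps descend to $\mathsf H(D)$. The antipode identities hold on generators, and therefore everywhere.

Finally, a co-unital morphism $f$ from $D$ to a Hopf algebra with antipode $\mathcal S'$ extends uniquely to $\mathsf H(D)$, by $\iota_i(x)\mapsto(\mathcal S')^{i}f(x)$. ∎
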